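\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sD}{{\sf D}}
\newcommand{\sN}{{\sf N}}
\newcommand{\sX}{{\sf X}}
\newcommand{\Dtr}{{\bf D}_{tr}}
\newcommand{\Dlim}{{\bf D}_{lim}}
\newcommand{\Dbd}{{\bf D}_{bd}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathop{\rm ind}\nolimits}

\begin{document}

\begin{center}
{\large\bf Counting Criteria for Trapped Modes and Stabilizing Solutions at an Arbitrary Frequency in a Junction of Quantum Waveguides}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent{\bf Abstract}:
For the Dirichlet Laplacian in a junction of semi-infinite cylinders, Bakharev and Nazarov characterized the absence of a resonance at the lowest threshold by an eigenvalue inequality in a truncated junction. We extend their criterion to formulas for multiplicities which hold for every value $\lambda$ of the spectral parameter and separate trapped modes from stabilizing solutions. Cut the outlets at length $R$. The number of trapped modes is the minimum over $R$ of the number of Dirichlet eigenvalues in a window $[\lambda,\lambda+w_\sD(R)]$. The Neumann condition on the cuts and a window $[\lambda-w_\sN(R),\lambda]$ count in the same way the solutions that have a limit at infinity. The widths of the windows are explicit, do not depend on the node, and cannot be reduced. Up to and including the lowest threshold, the minima are attained for all large $R$. Above it they are attained outside an exponentially thin set of lengths, whose measure we find up to a constant factor. We also obtain a necessary and sufficient eigenvalue inequality for the absence of trapped modes, which Bakharev and Nazarov left open.
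}

\section{Introduction}

\subsection{Motivation}
The one-dimensional model of a lattice of thin quantum waveguides depends on the bounded solutions of the Dirichlet problem in the stretched node at the lower bound $\lambda_\dagger$ of the continuous spectrum, see \cite{Gri,MoVa}. If a nontrivial bounded solution exists, one speaks of a threshold resonance. Let $\varkappa$ be the number of eigenvalues of the junction below $\lambda_\dagger$, and let $\mu_k^R$ be the eigenvalues of the junction cut at length $R$, with the Neumann condition on the cuts. Pankrashkin \cite{Pank} showed that the inequality
\begin{equation}\label{old}
\mu^R_{\varkappa+1}>\lambda_\dagger\quad\mbox{for some } R\geq0
\end{equation}
excludes the resonance. Bakharev and Nazarov \cite[Theorem 2.1]{BN} proved the converse. An analogue of this equivalence for Robin Laplacians in sectors was recently obtained in \cite{Pank2}.

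The criterion \eqref{old} concerns one value of the spectral parameter, requires $\varkappa$ to be known, and gives no multiplicities. Nor does it separate decaying solutions from the stabilizing ones, which determine the transmission conditions in the model. For that purpose \cite{BN} offers a second criterion, based on the fictitious scattering operator of \cite{Na06}, and a simple sufficient condition for the absence of trapped modes. A matching necessary condition is stated there as unknown.

In Section 2 we remove these restrictions. Theorem \ref{main} counts both kinds of solutions for every real $\lambda$, including higher thresholds and embedded eigenvalues, using only ordinary eigenvalue problems in the truncated junction. Theorem \ref{opt} shows that the windows in which we count are optimal. In Section 3 we give the multiplicity version of \eqref{old} with an explicit bound for $R$, and the missing criterion for trapped modes.

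\subsection{Statement of the spectral problem}
We work in the geometric setting of \cite{BN}. The Lipschitz domain $\Omega\subset\mathbb{R}^d$, $d\geq2$, consists of a bounded Lipschitz node $\Omega(0)$ and finitely many disjoint outlets $\omega_n\times[0,\infty)$ with bounded Lipschitz cross-sections. We treat the outlets as one cylinder with coordinates $(y,z)$, whose cross-section $\omega$ is the disjoint union of the $\omega_n$. Let $\Omega(R)$ be the node together with the part $z<R$ of the outlets. We study the problem
\begin{equation}\label{prob}
-\Delta u=\lambda u\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
\end{equation}
and denote by $\mathcal A$ the Dirichlet Laplacian in $L^2(\Omega)$. All functions are real, and eigenvalues are counted with multiplicity.

The thresholds $0<\Lambda_1\leq\Lambda_2\leq\ldots$ are the Dirichlet eigenvalues of $\omega$, and $\Phi_p$ are the corresponding orthonormal eigenfunctions. The essential spectrum of $\mathcal A$ is $[\lambda_\dagger,\infty)$ with $\lambda_\dagger=\Lambda_1$. The Fourier coefficients of a function in the outlets are $u_p(z)=(u(\cdot,z),\Phi_p)_\omega$.

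Let $H_R$ consist of the functions in $H^1(\Omega(R))$ that vanish on $\partial\Omega(R)\cap\partial\Omega$. For $R>0$ these are the restrictions of functions in $H^1_0(\Omega)$. Put
$$
q^R_\ell(u,v)=(\nabla u,\nabla v)_{\Omega(R)}-\ell(u,v)_{\Omega(R)},\qquad 0\leq R\leq\infty,
$$
where $\Omega(\infty)=\Omega$. For any symmetric form we write $q(u)=q(u,u)$. Parseval's identity and the one-dimensional trace inequality give
\begin{gather}
q^R_\ell(u)=q^\rho_\ell(u)+\sum_p\int_\rho^R\big(u_p'^2+(\Lambda_p-\ell)u_p^2\big)dz,\qquad 0\leq\rho\leq R,\label{split}\\
\sum_p\Lambda_p^{1/2}u_p(0)^2\leq C_R\|u;H^1(\Omega(R))\|^2,\qquad R>0.\label{trace}
\end{gather}
We often replace coefficients $u_p$ by explicit functions with the same initial values. In each case \eqref{trace} shows that the new function has a finite $H^1$ norm.

\subsection{Trapped modes and stabilizing solutions}
Fix $\lambda\in\mathbb{R}$. Let $P_-$, $P_0$, $P_+$ be the sets of indices $p$ with $\Lambda_p<\lambda$, $\Lambda_p=\lambda$, $\Lambda_p>\lambda$, respectively. We call the indices in $P_-\cup P_0$ \emph{low} and those in $P_+$ \emph{high}. Set
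\begin{gather*}
m=\#P_-,\qquad m_0=\#P_0,\qquad k_p=(\lambda-\Lambda_p)^{1/2}\quad(p\in P_-),\\
\beta_p=(\Lambda_p-\lambda)^{1/2}\quad(p\in P_+),\qquad \beta=\min_{p\in P_+}\beta_p>0.
\end{gather*}
Thus $m$ is the number of propagating modes, and $m=0$ exactly when $\lambda\leq\lambda_\dagger$.

Let $\Dlim(\lambda)$ be the space of solutions of \eqref{prob} that belong to every $H_R$ and have in the outlets the form
\begin{equation}\label{lim}
u=\sum_{p\in P_0}c_p\Phi_p(y)+\sum_{p\in P_+}c_pe^{-\beta_pz}\Phi_p(y).
\end{equation}
Those with $c_p=0$ for all $p\in P_0$ are the trapped modes. They form the space $\Dtr(\lambda)=\ker(\mathcal A-\lambda)$. The other elements of $\Dlim(\lambda)$ are the stabilizing solutions, which can exist only at thresholds. The space $\Dbd$ of all bounded solutions at the lowest threshold is $\Dlim(\lambda_\dagger)$. Extending $v$ to a function in $H^1_0(\Omega)$ with bounded support and integrating by parts for $z>R$, we obtain
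\begin{equation}\label{green}
q^R_\lambda(u,v)+\sum_{p\in P_+}\beta_pu_p(R)v_p(R)=0,\qquad u\in\Dlim(\lambda),\ v\in H_R,\ R>0.
\end{equation}

Looking for eigenvalues that are insensitive to the size of a box is an old numerical practice \cite{HT}. The closest rigorous result known to us is the Main Theorem of Grieser \cite{Gri}. Below the second distinct threshold it describes the spectrum of domains with long cylindrical parts through the scattering matrix. In particular, trapped modes and suitable stabilizing solutions produce eigenvalues at distance $O(e^{-cR})$. The qualitative large-$R$ picture in that range is therefore known, but the constants and the length from which it is valid depend on the spectral data of the junction. The new points here are the node-independent optimal windows, which make a single finite $R$ a proof of absence, the full range of $\lambda$, and the exact order of the set of unsuitable lengths. Classifications of threshold resonances, and other ways to determine their type, can be found in \cite{Na20,Na21}.

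We borrow two devices from the comparison of Dirichlet and Neumann spectra. One is to count eigenvalues by the index of a Dirichlet-to-Neumann form \cite{Fri}. The other is to adjoin exact solutions to a space of Dirichlet eigenfunctions \cite{Fil}. Explicit Dirichlet-to-Neumann maps of outlets are used for waveguides in, e.g., \cite{DNG,LM}.

\section{A counting criterion}

\subsection{Formulation of the criterion}
Let $\nu_1^R\leq\nu_2^R\leq\ldots$ be the eigenvalues of the Dirichlet problem in $\Omega(R)$. Let $\mu_1^R\leq\mu_2^R\leq\ldots$ be those of the problem with the Neumann condition on the cuts, that is, of the form $q_0^R$ on $H_R$. For $R>1/\beta$ define $t_\sD,t_\sN>0$ and the widths of the windows by
\begin{equation}\label{w}
t_\sD\coth(t_\sD R)=\beta=t_\sN\tanh(t_\sN R),\qquad w_\sD=\beta^2-t_\sD^2,\qquad w_\sN=t_\sN^2-\beta^2 .
\end{equation}
These are the shifts of the eigenvalue $-\beta^2$ of $-d^2/dz^2$ on the half-line with the condition $f'(0)=-\beta f(0)$, caused by a Dirichlet or Neumann cut at $z=R$. We have $w_\sD=t_\sD^2/\sinh^2(t_\sD R)$ and $w_\sN=t_\sN^2/\cosh^2(t_\sN R)$, and both roots tend to $\beta$ exponentially fast. Hence
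\begin{equation}\label{was}
w_\sD(R)\sim w_\sN(R)\sim4\beta^2e^{-2\beta R},\qquad R\to\infty.
\end{equation}
Put
\begin{align*}
M_\sD(R)&=\#\{k:\lambda\leq\nu_k^R\leq\lambda+w_\sD(R)\},& d_\sD&=\dim\Dtr(\lambda),\\
M_\sN(R)&=\#\{k:\lambda-w_\sN(R)\leq\mu_k^R\leq\lambda\},& d_\sN&=\dim\Dlim(\lambda).
\end{align*}
For $\sX\in\{\sD,\sN\}$ let $E_\sX=\{R>1/\beta:M_\sX(R)\neq d_\sX\}$. This set is measurable, since the eigenvalues are continuous in $R$.

\begin{theorem}\label{main}
For every junction $\Omega$ and every $\lambda\in\mathbb{R}$,
$$
\dim\Dtr(\lambda)=\min_{R>1/\beta}M_\sD(R),\qquad \dim\Dlim(\lambda)=\min_{R>1/\beta}M_\sN(R).
$$
More precisely, the following holds for $\sX=\sD$ and for $\sX=\sN$.

{\rm(i)} $M_\sX(R)\geq d_\sX$ for all $R>1/\beta$.

{\rm(ii)} For every sufficiently small $h>0$ there is $R_0$ such that, for $R\geq R_0$, at least one of the lengths $R,R+h,\ldots,R+mh$ lies outside $E_\sX$. In particular, $E_\sX$ is bounded if $\lambda\leq\lambda_\dagger$.

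{\rm(iii)} If $\lambda>\lambda_\dagger$, there are $c,C>0$ such that for all large $T$
$$
c\,Te^{-2\beta T}\leq|E_\sX\cap(T,\infty)|\leq C\,Te^{-2\beta T}.
$$
\end{theorem}

Thus $\lambda$ is not an eigenvalue of $\mathcal A$ if and only if the Dirichlet window is empty for some $R$. There is no threshold resonance if and only if the Neumann window at $\lambda_\dagger$ is empty for some $R$. By (iii), equality for all large $R$ is false at every $\lambda>\lambda_\dagger$. The next theorem shows that no smaller functions of $\beta$ and $R$ can replace the widths \eqref{w}.

\begin{theorem}\label{opt}
Let $\beta>0$, $R>1/\beta$ and $0<\theta<1$. There are a planar junction and an eigenvalue $\lambda$ of $\mathcal A$, with this value of $\beta$, such that $[\lambda,\lambda+\theta w_\sD]$ contains no $\nu_k^R$ and $[\lambda-\theta w_\sN,\lambda]$ contains no $\mu_k^R$.
\end{theorem}

\subsection{Necessity}
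Let $f$ solve $f''=sf$ on $(0,S)$ with $f(0)=1$, and with $f(S)=0$ if $\sX=\sD$, or $f'(S)=0$ if $\sX=\sN$. Whenever this problem is uniquely solvable, put
\begin{equation}\label{tau}
\tau_\sX(s,S)=\int_0^S(f'^2+sf^2)\,dz=-f'(0);\qquad\mbox{then}\quad\partial_s\tau_\sX=\int_0^Sf^2dz>0.
\end{equation}
Explicitly,
$$
\begin{array}{lll}
\tau_\sD(t^2,S)=t\coth tS,&\quad\tau_\sD(0,S)=1/S,&\quad\tau_\sD(-k^2,S)=k\cot kS,\\
\tau_\sN(t^2,S)=t\tanh tS,&\quad\tau_\sN(0,S)=0,&\quad\tau_\sN(-k^2,S)=-k\tan kS.
\end{array}
$$
For $s\geq0$ the function $f$ minimizes the integral in \eqref{tau} under the conditions $f(0)=1$ and, if $\sX=\sD$, $f(S)=0$. On the half-line the minimum for $s=t^2>0$ is $t$, attained by $e^{-tz}$.

\begin{lemma}\label{one}
For $R>1/\beta$ and all $p\in P_+$,
$$
\tau_\sD(\beta_p^2-w_\sD,R)\leq\beta_p\leq\tau_\sN(\beta_p^2+w_\sN,R).
$$
\end{lemma}

\noindent{\bf Proof.}
Replace $\beta$ in \eqref{w} by a variable $b\geq\beta$. Both roots increase with $b$. The function $t^2/\sinh^2tR$ is decreasing in $t$. The derivative of $t^2/\cosh^2tR$ has the sign of $1-tR\tanh tR$, which at $t=t_\sN(b)$ equals $1-bR<0$. So both widths decrease with $b$. Therefore $0<\beta_p^2-w_\sD\leq t_\sD(\beta_p)^2$ and $\beta_p^2+w_\sN\geq t_\sN(\beta_p)^2$. It remains to use the monotonicity of $\tau_\sX$ in $s$.
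\hfill$\Box$

\begin{proposition}\label{nec}
$M_\sX(R)\geq d_\sX$ for all $R>1/\beta$ and $\sX\in\{\sD,\sN\}$.
\end{proposition}

\noindent{\bf Proof.}
Let $\sX=\sD$. Let $L\subset H^1_0(\Omega)$ be spanned by the Dirichlet eigenfunctions of $\Omega(R)$ with $\nu_k^R<\lambda$, extended by zero. The form $q_\lambda^\infty$ is negative definite on $L$ and has $\Dtr$ as its kernel. Hence the sum $L+\Dtr$ is direct, and $q^\infty_\lambda\leq0$ on it. The low coefficients of any $u\in L+\Dtr$ vanish for $z\geq R$.

Define $\widetilde u\in H^1_0(\Omega(R))$ as follows. Keep $u$ in the node, keep its low coefficients, and replace each high coefficient by $u_p(0)$ times the minimizer for $\tau_\sD(\beta_p^2-w_\sD,R)$. The $p$th high term of $q_\lambda^\infty(u)$ in \eqref{split} is at least $\beta_pu_p(0)^2$. So Lemma \ref{one} gives
$$
q^R_{\lambda+w_\sD}(\widetilde u)\leq q^\infty_\lambda(u)\leq0 .
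$$
If $\widetilde u=0$, then $u$ vanishes in the node and has only high coefficients. Then $q_\lambda^\infty(u)\geq\beta^2\|u;L^2(\Omega)\|^2$, and $u=0$. By the min-max principle, at least $\dim L+d_\sD$ of the $\nu_k^R$ do not exceed $\lambda+w_\sD$. This is the claim.

Let $\sX=\sN$. Now let $L\subset H_R$ be spanned by the eigenfunctions with $\mu_k^R<\lambda-w_\sN$. For $u\in L$ obtain $\widetilde u$ by replacing each high coefficient by $u_p(0)e^{-\beta_pz}$. Consider on $H_R$ the form
$$
\widehat q(v)=q_\lambda^R(v)+\sum_{p\in P_+}\beta_pv_p(R)^2 .
$$
The $p$th high coefficient contributes exactly $\beta_pu_p(0)^2$ to $\widehat q(\widetilde u)$. By Lemma \ref{one} it contributes at least as much to $q^R_{\lambda-w_\sN}(u)$. Hence
$$
\widehat q(\widetilde u)\leq q^R_{\lambda-w_\sN}(u)<0,\qquad u\in L\setminus\{0\}.
$$
By \eqref{lim} and \eqref{green}, restriction to $\Omega(R)$ maps $\Dlim$ injectively into the kernel of $\widehat q$. Thus $q_\lambda^R\leq\widehat q\leq0$ on a subspace of dimension $\dim L+d_\sN$, and at least that many of the $\mu_k^R$ do not exceed $\lambda$.
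\hfill$\Box$

\subsection{Reduction to a fixed domain}
In Sections 2.3--2.5 the type $\sX$ is fixed, $w=w_\sX(R)$, and $T$ is large. Positive constants $c,C$ are independent of $T$ and $R$.

We first choose a section of the outlets that keeps us away from the poles of $\tau_\sX$. If $m\geq1$, put $\delta=\pi/(24(m+1)\max_pk_p)$ and consider the $m+1$ numbers $\rho=1+12i\delta$, $i=0,\ldots,m$. The points of $(\pi/2k_p)\mathbb{Z}$ are at least $12(m+1)\delta$ apart. So for each $p\in P_-$ at most one of the numbers $T-\rho$ is closer than $6\delta$ to this set. Hence we can choose $\rho=\rho(T)$ among them so that
\begin{equation}\label{poles}
|\sin2k_p(R-\rho)|\geq c\qquad\mbox{for }p\in P_-,\quad R\in I(T):=[T-3\delta,T+3\delta].
\end{equation}
If $m=0$, take $\delta=\rho=1$. As $\rho$ takes finitely many values, constants may depend on it.

Introduce the closed subspace
$$
\cH=\{v\in H_\rho:\ v_p(z)=v_p(0)e^{-\beta_pz}\ \mbox{ for } p\in P_+\}.
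$$
Set $\rho_p=\rho$ for low $p$, $\rho_p=0$ for high $p$, and $v^p=v_p(\rho_p)$. For $R\in I(T)$ and $|\ell-\lambda|\leq w$ define on $\cH$ the forms
\begin{align*}
a_\ell(v)&=q_\ell^0(v)+\sum_{p\ \rm low}\int_0^\rho\big(v_p'^2+(\Lambda_p-\ell)v_p^2\big)dz,\\
b_{\ell,R}(v)&=a_\ell(v)+\sum_p\tau_\sX(\Lambda_p-\ell,R-\rho_p)(v^p)^2,\\
b(v)&=a_\lambda(v)+\sum_{p\in P_+}\beta_p(v^p)^2=q_\lambda^\rho(v)+\sum_{p\in P_+}\beta_pv_p(\rho)^2,\\
b_R(v)&=b(v)+\sum_{p\ \rm low}\tau_\sX(\Lambda_p-\lambda,R-\rho)(v^p)^2 .
\end{align*}
They are bounded by \eqref{trace}. Since $\cH$ is compactly embedded in $L^2(\Omega(\rho))$, the operator of $b$ is the sum of a positive definite operator and a compact one. For a form $q$ let $n_<(q)$ be the maximal dimension of a subspace on which $q$ is negative definite. Let $n_\leq(q)=n_<(q)+\dim\ker q$; this is the maximal dimension of a subspace on which $q\leq0$.

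\begin{lemma}\label{red}
Let $R\in I(T)$ and $|\ell-\lambda|\leq w$. The truncated problem of type $\sX$ has $n_<(b_{\ell,R})+j$ eigenvalues below $\ell$, and $n_\leq(b_{\ell,R})+j$ eigenvalues not exceeding $\ell$. The integer $j=\pi^{-1}T\sum_{p\in P_-}k_p+O(1)$ is the same for all such $R$ and $\ell$. Moreover,
\begin{equation}\label{close}
|b_{\ell,R}(v)-b_R(v)|\leq\varepsilon\|v\|^2,\qquad\varepsilon:=C_1Te^{-2\beta T}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $p$ be low, $S=R-\rho$ and $s=\Lambda_p-\ell$. If $p\in P_-$, replacing $\lambda$ by $\ell$ changes the phase $k_pS$ by $O(Tw)=o(1)$. So \eqref{poles} persists, and $f$ in \eqref{tau} is a sinusoid whose amplitude lies between $1$ and $C$. If $p\in P_0$, then $sS^2\to0$, and $f$ is uniformly close to $1-z/S$ or to $1$. In both cases $\tau_\sX$ is defined and
\begin{equation}\label{ds}
cT\leq\partial_s\tau_\sX(\Lambda_p-\ell,R-\rho)\leq CT .
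\end{equation}

A function $u$ in the form domain of the truncated problem determines the element $v\in\cH$ with the same values in the node and the same low coefficients on $(0,\rho)$. Write $u=u^\sharp+u^\flat$, where $u^\sharp$ is obtained from $u$ by replacing $u_p$ on $(\rho_p,R)$ by $v^p$ times the solution in \eqref{tau}. Then $q^R_\ell(u^\sharp)=b_{\ell,R}(v)$. Integration by parts shows that the functions $u^\sharp$ and $u^\flat$ form complementary $q_\ell^R$-orthogonal subspaces.

On the second subspace, $q^R_\ell$ is the direct sum of one-dimensional forms on the intervals $(\rho_p,R)$, with the Dirichlet condition at $\rho_p$. They are positive definite for $p\notin P_-$. For $p\in P_-$ they are nondegenerate, with $\lfloor k_pS/\pi\rfloor$ negative directions if $\sX=\sD$ and $\lfloor k_pS/\pi+1/2\rfloor$ if $\sX=\sN$. By \eqref{poles} these integers do not change with $R$ and $\ell$. Their sum is $j$, and the min-max principle gives the counts.

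In \eqref{close}, the difference $a_\ell-a_\lambda$ contributes $O(w)$, and the low terms contribute $O(Tw)$ by \eqref{ds}. For high $p$ put $\alpha=(\Lambda_p-\ell)^{1/2}$. Then $|\alpha-\beta_p|\leq w/\beta$ and $\alpha R\geq\beta R-1$, so
$$
|\tau_\sX(\alpha^2,R)-\beta_p|\leq w/\beta+3\alpha e^{-2\alpha R}\leq C\beta_pe^{-2\beta R}.
$$
Now \eqref{trace} and \eqref{was} complete the proof.
\hfill$\Box$

\medskip

In particular,
\begin{equation}\label{M}
M_\sD(R)=n_\leq(b_{\lambda+w,R})-n_<(b_{\lambda,R}),\qquad M_\sN(R)=n_\leq(b_{\lambda,R})-n_<(b_{\lambda-w,R}).
\end{equation}

Put $g(v)=\sum_{p\in P_-}(v^p)^2$ and $e(v)=\sum_{p\in P_0}(v^p)^2$. Identifying solutions with their restrictions to $\Omega(\rho)$, we have
\begin{equation}\label{ker}
\Dlim=\{v\in\ker b:\ g(v)=0\},\qquad\Dtr=\{v\in\Dlim:\ e(v)=0\}.
\end{equation}
Indeed, $\Dlim\subset\ker b$ by \eqref{green}. Conversely, let $v\in\ker b$ and $g(v)=0$. Continue its coefficients by zero for $p\in P_-$, by constants for $p\in P_0$, and by the exponentials for $p\in P_+$. For $\psi\in C_0^\infty(\Omega)$ we get $q^\infty_\lambda(v,\psi)=b(v,\widetilde\psi)=0$, where $\widetilde\psi\in\cH$ is $\psi$ with its high coefficients replaced by $\psi_p(0)e^{-\beta_pz}$. So $v$ solves \eqref{prob} and has the form \eqref{lim}.

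Let ${\bf D}'$ be a complement of $\Dtr$ in the finite-dimensional space $\Dlim$. The form $e$ is positive definite on ${\bf D}'$. Let $\cH'$ consist of the $v\in\cH$ that are orthogonal to $\Dtr$ and $e$-orthogonal to ${\bf D}'$. Then
$$
\cH=\Dtr\oplus{\bf D}'\oplus\cH'.
$$
We pass to an equivalent scalar product in which these summands are orthogonal, adjusting $C_1$. By \eqref{ker} the form $b_R$ is block diagonal, and it vanishes on $\Dtr$. On ${\bf D}'$ it vanishes if $\sX=\sN$, and it equals $e/(R-\rho)\geq cT^{-1}\|\cdot\|^2$ if $\sX=\sD$. Note that $cT^{-1}>\varepsilon$.

Let $B$ and $B_R$ be the operators of $b$ and $b_R$ in $\cH'$. Let $B_R^0$ be the operator obtained from $B_R$ by dropping the terms with $p\in P_0$, so that $\|B_R-B_R^0\|\leq C/T$. All three have the same essential spectrum, contained in $(0,\infty)$.

Call $R\in I(T)$ \emph{singular} if $B_R$ has an eigenvalue in $[-\varepsilon,\varepsilon]$. Otherwise the operator of $b_R$ has exactly $d_\sX$ eigenvalues in this segment, all equal to zero. By \eqref{close}, \eqref{M} and the min-max principle, $M_\sX(R)$ is at most the number of these eigenvalues. With Proposition \ref{nec} we conclude that
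\begin{equation}\label{good}
M_\sX(R)=d_\sX\quad\mbox{if $R\in I(T)$ is not singular.}
\end{equation}

\subsection{Sufficiency}
We show that the eigenvalues of $B_R$ pass through zero with a speed bounded from below.

\begin{lemma}\label{speed}
Let $K_t$, $t\in I(T)$, be either of the families $B_t$, $B_t^0$, and let $\ind(t)$ be its number of negative eigenvalues. Then $\ind$ is non-decreasing. Its total increase is at most $m+m_0$ for $B_t$, and at most $m$ for $B_t^0$. There are $\varepsilon_0,C_0>0$, independent of $T$, with the following property. If $0<\varepsilon_1\leq\varepsilon_0$, $|t-T|\leq2\delta$, and $K_t$ has an eigenvalue in $[-\varepsilon_1,\varepsilon_1]$, then
$$
\ind(t+C_0\varepsilon_1)>\ind(t-C_0\varepsilon_1).
$$
\end{lemma}

\noindent{\bf Proof.}
For $p\in P_-$ we have $\partial_S\tau_\sX(-k_p^2,S)\leq-k_p^2$, and $\tau_\sX(0,S)$ is non-increasing in $S$. Hence
\begin{equation}\label{mon}
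((K_t-K_{t'})v,v)\geq c_0(t'-t)g(v),\qquad t<t'.
\end{equation}
The difference $K_t-K_{t'}$ has rank at most $m+m_0$ for the first family and at most $m$ for the second. This proves the assertions on monotonicity and total increase.

Next, $\|v\|^2\leq C(\|Bv\|^2+g(v))$ on $\cH'$. Otherwise, since $B$ is Fredholm, there would be a unit vector $v\in\cH'$ with $Bv=0$ and $g(v)=0$. Then $v\in\ker b$, and \eqref{ker} would give $v\in\Dlim\cap\cH'=\{0\}$. By \eqref{poles},
$$
\|(K_t-B)v\|\leq C\big(g(v)^{1/2}+T^{-1}\|v\|\big).
$$
So, for large $T$ and a constant $A\geq1$,
\begin{equation}\label{obs}
\|K_t\|\leq A,\qquad\|v\|^2\leq A\big(\|K_tv\|^2+g(v)\big).
\end{equation}

Put $C_0=4A^2/c_0$ and $\eta=C_0\varepsilon_1$. Take $\varepsilon_0$ below the essential spectrum and so small that $A\varepsilon_1^2\leq1/2$, $c_0\eta\leq1$ and $\eta\leq\delta$. Let $v$ lie in the spectral subspace of $K_t$ for $(-\infty,\varepsilon_1]$. Let $v_-$ be its component for $(-\infty,0)$, and $Y=-(K_tv_-,v_-)\geq0$. Then $\|K_tv\|^2\leq AY+\varepsilon_1^2\|v\|^2$, and \eqref{obs} yields $\|v\|^2\leq2A^2(Y+g(v))$. By \eqref{mon},
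$$
(K_{t+\eta}v,v)\leq\varepsilon_1\|v\|^2-Y-c_0\eta g(v)\leq\Big(\varepsilon_1-\frac{c_0\eta}{2A^2}\Big)\|v\|^2=-\varepsilon_1\|v\|^2 .
$$
So $\ind(t+\eta)$ is at least the number of eigenvalues of $K_t$ in $(-\infty,\varepsilon_1]$.

Now let $v$ lie in the spectral subspace for $[-\varepsilon_1,\infty)$, and take $Y=(K_tv_+,v_+)$, where $v_+$ is the component for $(0,\infty)$. The same computation gives $(K_{t-\eta}v,v)\geq\varepsilon_1\|v\|^2$. So $\ind(t-\eta)$ is at most the number of eigenvalues of $K_t$ in $(-\infty,-\varepsilon_1)$. Subtracting the two bounds proves the lemma.
\hfill$\Box$

\begin{proposition}\label{suf}
Assertion {\rm(ii)} and the upper bound in {\rm(iii)} of Theorem \ref{main} hold.
\end{proposition}

\noindent{\bf Proof.}
Let $mh\leq\delta$, and suppose that all of $T,T+h,\ldots,T+mh$ are singular. At each of these points $B_t^0$ has an eigenvalue in $[-C/T,C/T]$. By Lemma \ref{speed}, the index of $B_t^0$ increases on each of $m+1$ intervals of length $O(1/T)$ centred at these points. For large $T$ the intervals are disjoint, whereas the total increase is at most $m$. This contradiction and \eqref{good} prove (ii).

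Now apply Lemma \ref{speed} to $B_t$ with $\varepsilon_1=\varepsilon$. Each singular point of $[T-\delta,T+\delta]$ lies within $C_0\varepsilon$ of one of at most $m+m_0$ jumps of the index. Hence
$$
|E_\sX\cap[T-\delta,T+\delta]|\leq CTe^{-2\beta T}.
$$
Replacing $T$ by $T+2i\delta$ and summing over $i\geq0$ gives the upper bound.
\hfill$\Box$

\subsection{The exceptional lengths}

\begin{proposition}\label{exc}
If $\lambda>\lambda_\dagger$, the lower bound in {\rm(iii)} of Theorem \ref{main} holds.
\end{proposition}

\noindent{\bf Proof.}
Let $J(R)=\#\{k:\nu_k^R<\lambda\}$ if $\sX=\sD$, and $J(R)=\#\{k:\mu_k^R\leq\lambda\}$ if $\sX=\sN$. The form $b_{\lambda,R}$ differs from $b$ by a form of rank at most $m+m_0$ and a form of norm at most $\varepsilon$. So $n_\leq(b_{\lambda,R})$ is bounded, and Lemma \ref{red} gives
\begin{equation}\label{weyl}
J(R)=\pi^{-1}R\sum_{p\in P_-}k_p+O(1).
\end{equation}

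Suppose that $B_t$ is invertible for all $|t-T|\leq2\delta$. By continuity its index is constant there, so by Lemma \ref{speed} no $R\in[T-\delta,T+\delta]$ is singular. For $\sX=\sD$ we have $0\leq b_{\lambda,R}-b_R\leq\varepsilon\|\cdot\|^2$, whence $J(R)=\ind(R)+j$. For $\sX=\sN$ we have $0\leq b_R-b_{\lambda,R}\leq\varepsilon\|\cdot\|^2$, whence $J(R)=\ind(R)+d_\sN+j$. In both cases $J$ is constant on $[T-\delta,T+\delta]$.

Since $m\geq1$, \eqref{weyl} shows that this cannot happen for all $T$ in a long interval. So there is $L_0$ such that, for every large $T_0$, one can find $T\in[T_0+3\delta,T_0+L_0]$ and $t$ with $|t-T|\leq2\delta$ and $\ker B_t\neq\{0\}$. Then $\dim\ker b_t\geq d_\sX+1$.

Put $\eta=c_1Te^{-2\beta T}$ with a small $c_1>0$. Consider a low term $\tau_\sX(\Lambda_p-\ell,R-\rho)$. By \eqref{ds} and \eqref{was}, shifting $\ell$ by $w$ changes it by at least $cTe^{-2\beta T}$. At $\ell=\lambda$ it is non-increasing in $R$, and by \eqref{poles} shifting $R$ by at most $\eta$ changes it by at most $C\eta$. Choose $c_1$ so that $C\eta\leq cTe^{-2\beta T}$. For the high terms use Lemma \ref{one} and $\tau_\sN(\beta_p^2,R)\leq\beta_p\leq\tau_\sD(\beta_p^2,R)$. Since $a_\ell$ decreases in $\ell$, comparison term by term gives
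\begin{align*}
b_{\lambda+w,R}\leq b_t\leq b_{\lambda,R}&\qquad\mbox{for }\sX=\sD,\ R\in[t-\eta,t],\\
b_{\lambda,R}\leq b_t\leq b_{\lambda-w,R}&\qquad\mbox{for }\sX=\sN,\ R\in[t,t+\eta].
\end{align*}
By \eqref{M}, on the respective interval $M_\sX(R)\geq n_\leq(b_t)-n_<(b_t)\geq d_\sX+1$. Thus $E_\sX\cap(T_0,\infty)$ contains an interval of length $\eta\geq cT_0e^{-2\beta T_0}$.
\hfill$\Box$

\medskip

Propositions \ref{nec}, \ref{suf} and \ref{exc} prove Theorem \ref{main}.

\subsection{Optimality of the windows}
We prove Theorem \ref{opt}. By dilation it suffices to realize any prescribed value $\beta R=x>1$. For small $\zeta>0$ take
$$
\Omega=\big(\mathbb{R}\times(0,1)\big)\cup\Omega(0),\qquad\Omega(0)=(0,1)\times(0,1+\zeta).
$$
Here $\lambda_\dagger=\Lambda_1=\Lambda_2=\pi^2$ and $\Lambda_3=4\pi^2$. Constants below are independent of $\zeta$.

The operator $\mathcal A$ has an eigenvalue below $\pi^2$. To see this, extend $\sin\pi y$ by zero for $y>1$ and cut it off slowly at infinity. The form $q^\infty_{\pi^2}$ is arbitrarily small on such functions. Since the extended sine is not a solution in the node, adding a small multiple of a fixed function from $C_0^\infty(\Omega(0))$ makes the form negative. Let $\lambda$ be the lowest eigenvalue.

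Consider the node with the Dirichlet condition on its horizontal sides and the Neumann condition on the whole of its vertical sides. Its first eigenvalue is $\pi^2(1+\zeta)^{-2}$, with normalized eigenfunction $\varphi=c\sin(\pi y/(1+\zeta))$. The second eigenvalue exceeds $3\pi^2/2$. By \eqref{split}, $\lambda\geq\pi^2(1+\zeta)^{-2}$, so $\beta^2=\pi^2-\lambda\leq C\zeta$. All indices are high.

For the restriction $v$ to the node of a function in $H^1_0(\Omega)$, put $b(v)=q_\lambda^0(v)+\sum_p\beta_pv_p(0)^2$. This is the value of $q^\infty_\lambda$ on the exponential extension of $v$. So $b\geq0$, with equality for the restricted eigenfunction. Let $\|\cdot\|_1$ be the norm of $H^1(\Omega(0))$, and write $v=\gamma\varphi+v^\perp$ with $v^\perp\perp\varphi$ in $L^2(\Omega(0))$. The spectral gap, the trace inequality and the relation $|\varphi_1(0)|\to1$ give
$$
q^0_\lambda(v)\geq c\|v^\perp\|_1^2-C\zeta\gamma^2,\qquad|\gamma|\leq C\big(|v_1(0)|+\|v^\perp\|_1\big).
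$$
Hence, for small $\zeta$,
\begin{equation}\label{coer}
\|v\|_1^2\leq C\big(b(v)+v_1(0)^2\big),\qquad\sum_pv_p(0)^2\leq C\|v\|_1^2 .
\end{equation}

Take $R=x/\beta$. The ratios $w_\sX/\beta^2$ depend only on $x$. By \eqref{w}, scaling, and the strict monotonicity in \eqref{tau}, there is $c=c(x,\theta)>0$ such that
$$
\tau_\sD(\beta^2-\theta w_\sD,R)\geq(1+c)\beta,\qquad\tau_\sN(\beta^2+\theta w_\sN,R)\leq(1-c)\beta .
$$
For $p\geq3$ we use $\tau_\sN(s,R)\leq\sqrt s\leq\tau_\sD(s,R)$ and obtain
$$
\tau_\sD(\beta_p^2-\theta w_\sD,R)\geq\beta_p-C\beta^2,\qquad\tau_\sN(\beta_p^2+\theta w_\sN,R)\leq\beta_p+C\beta^2 .
$$

If $u\in H^1_0(\Omega(R))$ and $v$ is its restriction to the node, these bounds and \eqref{coer} give
$$
q^R_{\lambda+\theta w_\sD}(u)\geq b(v)+c\beta v_1(0)^2-C\beta^2\|v\|_1^2\geq(c'\beta-C\beta^2)\|v\|_1^2 .
$$
For small $\zeta$ this is positive when $v\neq0$. If $v=0$ and $u\neq0$, the left-hand side is positive because $\lambda+\theta w_\sD<\pi^2$. Hence $\nu_1^R>\lambda+\theta w_\sD$.

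Next let $v$ be the restricted eigenfunction, and extend it to $u\in H_R$ by the minimizers for $\tau_\sN(\beta_p^2+\theta w_\sN,R)$. Since $b(v)=0$, \eqref{coer} gives
$$
q^R_{\lambda-\theta w_\sN}(u)\leq-c\beta v_1(0)^2+C\beta^2\|v\|_1^2<0 .
$$
Hence $\mu_1^R<\lambda-\theta w_\sN$. Finally, $q_\lambda^R$ is positive on the nonzero functions whose restriction to the node is orthogonal to $\varphi$. So $\mu_2^R>\lambda$, and both shortened windows are empty.
\hfill$\Box$

\section{Criteria in terms of eigenvalue inequalities}

\subsection{The multiplicity of the threshold resonance}
Let $\lambda=\lambda_\dagger$. On the restrictions to the node of functions in $H^1_0(\Omega)$ consider the Steklov--Poincar\'e form
$$
s(v)=\|\nabla v;L^2(\Omega(0))\|^2+\sum_{p\in P_+}\beta_pv_p(0)^2 .
$$
Extension by $e^{-\beta_pz}$ for $p\in P_+$ and by $e^{-z}$ for $p\in P_0$, together with \eqref{trace}, shows that $s$ is closed in $L^2(\Omega(0))$. Its spectrum is discrete. Let $\sigma_*$ be its smallest eigenvalue greater than $\lambda_\dagger$.

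\begin{theorem}\label{thr}
The number $\#\{k:\mu_k^R\leq\lambda_\dagger\}$ is a non-increasing function of $R\geq0$ and is never less than $\varkappa+\dim\Dbd$. It equals $\varkappa+\dim\Dbd$ as soon as
\begin{equation}\label{Rstar}
R>\frac1{2\beta}\log\frac{\sigma_*+\lambda_\dagger}{\sigma_*-\lambda_\dagger}.
\end{equation}
\end{theorem}

\noindent{\bf Proof.}
Let $R<R'$. By \eqref{split}, $q^R_{\lambda_\dagger}(u)\leq q^{R'}_{\lambda_\dagger}(u)$, and the inequality is strict if $u\neq0$ vanishes on $\Omega(R)$. So restriction maps a subspace on which the second form is non-positive injectively onto one on which the first is. This proves the monotonicity.

Put $b(v)=s(v)-\lambda_\dagger\|v;L^2(\Omega(0))\|^2$. Every extension $u\in H^1_0(\Omega)$ of $v$ satisfies $q^\infty_{\lambda_\dagger}(u)\geq b(v)$. Consider the extension by $e^{-\beta_pz}$ for $p\in P_+$ and by $e^{-\eta z}$ for $p\in P_0$. It is linear in $v$, and on it the form equals $b(v)+\frac\eta2\sum_{p\in P_0}v_p(0)^2$. Letting $\eta\to0$, we find $n_<(b)=\varkappa$. The proof of \eqref{ker} identifies $\ker b$ with $\Dbd$. Thus $s$ has exactly $r=\varkappa+\dim\Dbd$ eigenvalues not exceeding $\lambda_\dagger$.

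The same extension with $\eta=0$, restricted to $\Omega(R)$, satisfies $q^R_{\lambda_\dagger}(u)\leq b(v)$. So at least $r$ of the $\mu_k^R$ do not exceed $\lambda_\dagger$. Conversely, let $R>0$, $u\in H_R$ and $v=u|_{\Omega(0)}$. Since $\tau_\sN(\beta_p^2,R)\geq\beta_p\tanh\beta R$,
$$
q^R_{\lambda_\dagger}(u)\geq\tanh(\beta R)\,s(v)-\lambda_\dagger\|v;L^2(\Omega(0))\|^2 .
$$
Condition \eqref{Rstar} means that $\sigma_*\tanh\beta R>\lambda_\dagger$. So the right-hand side is positive for $v\neq0$ orthogonal to the first $r$ eigenfunctions of $s$. If $v=0$ and $u\neq0$, the left-hand side is positive by \eqref{split}. Hence $\mu^R_{r+1}>\lambda_\dagger$.
\hfill$\Box$

\medskip

The case $\dim\Dbd=0$ is the criterion \eqref{old}. Theorems \ref{thr} and \ref{main} also select the stabilizing solutions.

\begin{corollary}
Let ${\bf k}=\dim\Dtr(\lambda_\dagger)$. There is no stabilizing solution at $\lambda_\dagger$ if and only if $\mu^R_{\varkappa+{\bf k}+1}>\lambda_\dagger$ for some $R\geq0$. For all large $R$, the windows at $\lambda_\dagger$ give
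$$
{\bf k}=M_\sD(R),\qquad\dim\big(\Dbd/\Dtr(\lambda_\dagger)\big)=M_\sN(R)-M_\sD(R).
$$
\end{corollary}

\subsection{A necessary and sufficient condition for the absence of trapped modes}
Let $\lambda\in\mathbb{R}$ be arbitrary and $R\geq0$. Denote by $\mu_k^{\perp,R}$ the eigenvalues of the form $q_0^R$ on
$$
H_R^\perp=\{u\in H_R:\ u_p(R)=0\mbox{ for all low }p\}.
$$
Since $H^1_0(\Omega(R))\subset H_R^\perp$, we have $\mu_k^{\perp,R}\leq\nu_k^R$. Put $\nu_0^R=-\infty$.

\begin{theorem}\label{br}
For every $\lambda\in\mathbb{R}$,
$$
\dim\Dtr(\lambda)=\min_{R\geq0}\#\{k:\ \mu_k^{\perp,R}\leq\lambda\leq\nu_k^R\}.
$$
If $\lambda\leq\lambda_\dagger$, the minimum is attained for all large $R$. In general it is attained for all $R>T$ outside a set of measure $O(Te^{-2\beta T})$. In particular, there is no trapped mode at $\lambda$ if and only if
\begin{equation}\label{new}
\nu_k^R<\lambda<\mu_{k+1}^{\perp,R}\quad\mbox{for some $R\geq0$ and some integer $k\geq0$.}
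\end{equation}
\end{theorem}

\noindent{\bf Proof.}
The number under the minimum equals
\begin{equation}\label{diff}
\#\{k:\mu_k^{\perp,R}\leq\lambda\}-\#\{k:\nu_k^R<\lambda\}.
\end{equation}
Take the space $L+\Dtr$ from the first part of the proof of Proposition \ref{nec}. Its elements have only high coefficients for $z\geq R$. Hence their restrictions lie in $H_R^\perp$ and satisfy
$$
q_\lambda^R(u)+\beta^2\|u;L^2(\Omega\setminus\Omega(R))\|^2\leq q_\lambda^\infty(u)\leq0 .
$$
This shows that restriction is injective and that $q^R_\lambda\leq0$ on its image. So \eqref{diff} is at least $\dim\Dtr$ for every $R\geq0$.

The proof of Lemma \ref{red} treats each coefficient separately. It therefore applies to $H_R^\perp$, with $\tau_\sD$ for the low indices and $\tau_\sN$ for the high ones. The resulting form $b^\perp$ satisfies \eqref{close} with the form $b_R$ of type $\sD$, and the integer $j$ is that of type $\sD$. So \eqref{diff} equals $n_\leq(b^\perp)-n_<(b_{\lambda,R})$. As in \eqref{good}, this is at most $d_\sD$ when $R$ is not singular. The required bounds on the singular lengths were obtained in the proof of Proposition \ref{suf}. Finally, \eqref{new} says that \eqref{diff} is zero.
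\hfill$\Box$

\medskip

For $\lambda=\lambda_\dagger$, $R=0$ and $k=0$, condition \eqref{new} is the sufficient condition of \cite[\S2.4]{BN}. Allowing all $R$ and $k$ makes it necessary as well.

If $\Lambda<\Lambda'$ are consecutive distinct thresholds, the space $H_R^\perp$ is the same for all $\lambda\in[\Lambda,\Lambda')$. Hence Dirichlet--Neumann brackets determine the embedded eigenvalues exactly:
$$
\sigma_p(\mathcal A)\cap[\Lambda,\Lambda')=[\Lambda,\Lambda')\cap\bigcap_{R\geq0}\ \bigcup_{k\geq1}\,[\mu_k^{\perp,R},\nu_k^R].
$$
By compactness, if a closed segment in $[\Lambda,\Lambda')$ contains no eigenvalue, finitely many inequalities \eqref{new} prove it.

\subsection{Remarks on the scope of the criteria}
The proofs of Theorems \ref{main} and \ref{br} use neither unique continuation nor a scattering matrix. They rely on the splitting \eqref{split}, the trace inequality, and the compact embedding of the form domain on $\Omega(\rho)$. They apply unchanged to Neumann or mixed conditions on the walls that do not depend on $z$ in the outlets, and to a bounded real potential in the node. One only replaces $\Lambda_p$ by $1+\Lambda_p$ in \eqref{trace}, and imposes the condition of type $\sX$ on the cuts alone. Periodic outlets, and systems in which the variables do not separate, are not covered.

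Theorem \ref{opt} asserts optimality among windows that depend only on $\beta$ and $R$, and its example has $\lambda<\lambda_\dagger$. We do not claim that the widths are optimal for each prescribed cross-section and each $\lambda$. A single length always gives a rigorous upper bound for the multiplicity. The length from which this bound becomes exact is controlled by constants that depend on the node, as in \eqref{Rstar}.

\end{document}
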